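\documentclass{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand\HH{{\mathbb H}}
\newcommand\RR{{\mathbb R}}
\newcommand\id{{\mathrm{id}}}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\Flex}{Flex}

\title{Rigidity on compact hyperbolic surfaces through circuits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Dewar, La Porta, Monks, Nixon, Stokes and Vermant proved that the generically isostatic frameworks on a compact hyperbolic surface are described by the $(2,3,1,0)$-gain tight graphs. We give a short, self-contained proof. We show that in any flex of a circuit of the orbit rigidity matrix, all bars move by the same infinitesimal isometry up to the action of the group. This is an induction with two cases, which uses only linear algebra and the pencil of conics through four points. It needs neither a recursive construction of tight graphs nor an analysis of base graphs. With two short additions, the proof covers every Fuchsian group.
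\end{abstract}

\section{Introduction}

The theorem of Geiringer and Laman \cite{HPG,Laman} decides the rigidity of a generic bar-joint framework in the plane by counting edges in subgraphs. Counts of the same kind govern the sphere and the hyperbolic plane $\HH$ \cite{Izm,SalW}, and the flat torus \cite{MT,Ross}. A framework on a closed orientable hyperbolic surface $\HH/\Gamma$ is encoded by a finite graph whose edges are labelled by elements of the surface group $\Gamma$. Dewar, La Porta, Monks, Nixon, Stokes and Vermant recently found the right count for these gain graphs.

\begin{theorem}[{\cite[Theorem 1.1]{DLMNSV}}]\label{thm:main}
Let $\Gamma$ be a surface group. A $\Gamma$-gain graph is $\Gamma$-isostatic in $\HH$ if and only if it is $(2,3,1,0)$-gain tight.
\end{theorem}

The terms are defined in Sections~\ref{sec:graphs}--\ref{sec:rigidity}. The proof in \cite{DLMNSV} rests on a substantial theorem of Jord\'an, Kaszanitzky and Tanigawa \cite{JKT}, which generates all tight gain graphs from three classes of base graphs by five operations. Each class and each operation then needs its own geometric or group-theoretic argument. We give a direct proof that uses none of these results, and it yields the following more general statement.

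\begin{theorem}\label{thm:general}
Let $\Gamma$ be a Fuchsian group. A $\Gamma$-gain graph is $\Gamma$-independent in $\HH$ if and only if it is $(2,3,1,0)$-gain sparse.
\end{theorem}

Our induction runs over minimal dependent sets of edges, or circuits, instead of tight graphs. In a flex, each bar moves by a unique infinitesimal isometry, and we colour the corresponding edge by the $\Gamma$-orbit of that isometry. We prove that every circuit is monochromatic, from which the count follows at once. The induction hypothesis does not mention sparsity, so we never have to find a reduction that preserves it. At a vertex with three edges, we pass to the triangle on its neighbours. At a vertex with four edges of more than one colour, the flexes of the rest of the circuit form a pencil of conics. A line pair in this pencil then has its singular point in a position that genericity forbids.

Several ingredients have earlier sources. The rigidity of circuits is a familiar form of the Geiringer--Laman theorem \cite{GSS}, and the auxiliary edges in our two cases are those of the classical edge split and X-replacement \cite{TW}. Flexes arising from conics go back to the work of Bolker and Roth \cite{BR} and Whiteley \cite{Whiteley} on bipartite frameworks. Working with vectors in Minkowski space follows \cite{Izm,SalW}. The description of a flex by Lie algebra elements attached to bars is standard; see \cite{Vermant} for a general treatment. The Lorentzian cross product and the fixed vectors of group elements are also used in \cite[Section 7]{DLMNSV}. Apart from textbook facts about covering graphs and isometries of $\HH$, everything we need is proved below.

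Sections~\ref{sec:graphs} and~\ref{sec:geometry} fix the combinatorial and geometric notation. Section~\ref{sec:rigidity} introduces flexes and colours, and shows that the count is necessary. Section~\ref{sec:circuits} contains the induction and completes the proof of Theorem~\ref{thm:main}. Section~\ref{sec:orbifolds} treats elements of order two, which do not occur in surface groups, and completes the proof of Theorem~\ref{thm:general}.

\section{Symmetric graphs}\label{sec:graphs}

\subsection{Gain graphs}

Let $\Gamma$ be a group. A \emph{$\Gamma$-gain graph} is a finite directed multigraph $G=(V,E)$ with a \emph{gain} $\psi(e)\in\Gamma$ on each edge, such that no loop has gain $\id$. We omit $\psi$ from the notation, and we identify a set of edges with the subgraph that it spans.

The group acts freely on $\Gamma\times V$. We call the elements of this set \emph{joints}, and write $gv$ for $(g,v)$. A \emph{bar} is an unordered pair $ab$ of distinct joints. An edge from $u$ to $v$ with gain $g$ represents the $\Gamma$-orbit of the bar $\{u,gv\}$, and every orbit of bars can be represented in this way. The joints, together with the bars represented by the edges of $G$, form the \emph{lift} of $G$.

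Unlike \cite{DLMNSV}, we allow \emph{repeated edges}, that is, two edges representing the same orbit. This is convenient for the induction. It does not affect the theorems, since such a pair is neither sparse nor independent.

\subsection{Sparsity conditions}

The \emph{gain group} of a connected subgraph $H$ consists of the gains of the closed walks in $H$ at a base vertex. Equivalently, it is the stabiliser of a component of the lift of $H$. It is well defined up to conjugacy. Set
\[
d(H)=\begin{cases}
3&\text{if the gain group of $H$ is trivial,}\\
1&\text{if it is non-trivial and cyclic,}\\
0&\text{otherwise.}
\end{cases}
\]

\begin{definition}
A $\Gamma$-gain graph $G=(V,E)$ is \emph{$(2,3,1,0)$-gain sparse} if $|E(H)|\le 2|V(H)|-d(H)$ for every connected subgraph $H$ with at least one edge. It is \emph{$(2,3,1,0)$-gain tight} if, moreover, $|E|=2|V|$.
\end{definition}

Summing over components shows that this agrees with the definition in \cite{DLMNSV}.

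\section{Hyperbolic geometry and Fuchsian groups}\label{sec:geometry}

\subsection{The hyperboloid model}

Equip $\RR^3$ with the form $\langle x,y\rangle=x_1y_1+x_2y_2-x_3y_3$. Orthogonality and adjoints always refer to this form. We take
\[
\HH=\{x\in\RR^3:\langle x,x\rangle=-1,\ x_3>0\},\qquad \cosh d_\HH(x,y)=-\langle x,y\rangle,
\]
and identify $\PSL(2,\RR)$ with the identity component of $\mathrm{SO}(2,1)$. A \emph{Fuchsian group} is a discrete subgroup of $\PSL(2,\RR)$. A \emph{surface group} is a Fuchsian group that acts freely on $\HH$, with quotient a closed surface of genus at least two. Surface groups are not cyclic and have no elements of order two. From now on, $\Gamma$ is a Fuchsian group.

Define the cross product by $\langle x\times y,z\rangle=\det(x,y,z)$. It commutes with the action of $\PSL(2,\RR)$, and $x\times y=0$ exactly when $x$ and $y$ are linearly dependent. A linear map $A$ of $\RR^3$ satisfies $\langle y,Ay\rangle=0$ for all $y$ if and only if it has the form $y\mapsto X\times y$ for some $X\in\RR^3$. These maps are the infinitesimal isometries.

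We use two standard consequences of the classification of isometries (see \cite[Chapter 2]{Katok}).
\begin{itemize}
\item[(H1)] The vectors fixed by an element $g\ne\id$ form a line $\RR h_g$. If $g$ has order two, then it is a half-turn and $\RR h_g$ meets $\HH$ in its centre.
\item[(H2)] The stabiliser in $\PSL(2,\RR)$ of a non-zero vector is a one-parameter subgroup, so its discrete subgroups are cyclic.
\end{itemize}
It follows that the vectors fixed by the gain group of $H$ form a space of dimension $d(H)$.

\subsection{Generic positions}

Let $K$ be the countable field generated by the matrix entries of the elements of $\Gamma$, and choose each $h_g$ in $K^3$. A map $p:V\to\RR^3$ is \emph{generic} if its $3|V|$ coordinates are algebraically independent over $K$. Given $p$, we place the joint $gv$ at $g\,p(v)$, and use the same letter for a joint and its position.

\begin{lemma}\label{lem:position}
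Let $p$ be generic.
\begin{itemize}
\item[\textup{(i)}] No joint lies in a proper subspace of $\RR^3$ defined over $K$.
\item[\textup{(ii)}] Any two or three distinct joints are linearly independent.
\item[\textup{(iii)}] If the span of two distinct joints $a,b$ contains a non-zero vector $y\in K^3$, then $b=ga$ for some $g\in\Gamma$ of order two, and $y\in\RR h_g$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (i) is immediate. For (ii), it suffices to find one map $p$ for which the given joints are independent. Choose every $p(v)$ on the projective conic $\langle y,y\rangle=0$. A non-identity element fixes at most two points of this conic, so we can arrange that the given joints are distinct points of it. No three such points are collinear.

For (iii), the relation $\det(y,a,b)=0$ has coefficients in $K$, and so holds for every $p$. Hence $a$ and $b$ lie in one orbit, say $b=ga$, and $\det(y,w,gw)=0$ for all $w\in\RR^3$. Suppose that $g^2\neq\id$. Then $y$ lies in the span of $a,ga$ and in the span of $g^{-1}a,a$. By (ii) these planes meet in $\RR a$, which contradicts (i). So $g^2=\id$, and $a+b$ is a non-zero multiple of $h_g$. By (i), the span of $a,b$ does not contain two independent vectors of $K^3$, so $y\in\RR h_g$.
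\end{proof}

\section{Hyperbolic symmetric rigidity}\label{sec:rigidity}

\subsection{The orbit rigidity matrix}

Let $p:V\to\HH$ give every edge non-zero length. Up to a scaling of columns, the \emph{orbit rigidity matrix} of $G$ at $p$ is the Jacobian of the edge lengths $d_\HH(p(u),g\,p(v))$. The gain graph is \emph{$\Gamma$-independent} if this matrix has rank $|E|$ for some $p$. For non-cyclic $\Gamma$, it is \emph{$\Gamma$-symmetrically rigid} if the matrix has rank $2|V|$ for some $p$, and \emph{$\Gamma$-isostatic} if it has both properties. Thus $G$ is $\Gamma$-isostatic exactly when it is $\Gamma$-independent and $|E|=2|V|$.

We restate this in linear terms, for any $p:V\to\RR^3\setminus\{0\}$. A \emph{velocity field} on $V$ assigns to each joint $a$ a vector $q_a\perp a$, in such a way that $q_{ga}=gq_a$ for all $g\in\Gamma$. The velocity fields form a space of dimension $2|V|$. The \emph{strain} of a bar $ab$ is the linear functional
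\[
q\longmapsto\langle q_a,b\rangle+\langle a,q_b\rangle .
\]
It depends only on the orbit of $ab$, so we may speak of the strain of an edge. A \emph{flex} of a set of edges is a velocity field on which all their strains vanish.

If $p$ takes values in $\HH$, then the strain is the derivative of $-\cosh d_\HH(a,b)$. Hence the strains are non-zero multiples of the rows of the Jacobian. Now the flexes are the solutions of a linear system in the vectors $q_v\in\RR^3$, whose coefficients are polynomials in $p$ over $K$. The dimension of the flex space therefore attains its minimum at every generic $p$. This dimension is unchanged if some $p(v)$ is rescaled, as we can rescale $q_v$ by the same factor. Since generic maps exist with values in the open cone over $\HH$, we conclude that \emph{$G$ is $\Gamma$-independent if and only if its strains are linearly independent at a generic $p$.}

For the rest of the paper we fix a generic $p$. A set of edges is \emph{independent} if its strains are linearly independent, and a \emph{circuit} is a minimal dependent set. Circuits are connected, because vertex-disjoint edges involve disjoint variables. The flexes of a circuit $C$, taken on its own vertex set, form a space $\Flex(C)$ with
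\begin{equation}\label{eq:circuit}
\dim\Flex(C)=2|V(C)|-|C|+1 .
\end{equation}

\subsection{Infinitesimal isometries and colours}

We say that a velocity field $q$ \emph{agrees with} $X\in\RR^3$ at $a$ if $q_a=X\times a$.

\begin{lemma}\label{lem:killing}
Let $q$ be a velocity field, $a$ a joint and $g\in\Gamma$.
\begin{itemize}
\item[\textup{(i)}] A bar $ab$ has zero strain if and only if $q$ agrees with some $X$ at both $a$ and $b$. This vector $X=X_{ab}$ is unique and depends linearly on $q$, and $X_{ga,gb}=gX_{ab}$.
\item[\textup{(ii)}] If $X\times a=(gX)\times a$, then $gX=X$.
\item[\textup{(iii)}] If $g\neq\id$, then the bar $\{a,ga\}$ has zero strain if and only if $\langle q_a,h_g\rangle=0$. This holds if and only if $q$ agrees at $a$ with some $X\in\RR h_g$, and in that case $X_{a,ga}=X$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The vectors $a,b$ are independent. So the map $X\mapsto(X\times a,X\times b)$ is injective, and the equations $\langle q_a,a\rangle=\langle q_b,b\rangle=\langle q_a,b\rangle+\langle a,q_b\rangle=0$ define a $3$-dimensional subspace of $\RR^6$. This subspace contains the image of the map, and hence equals it. The last assertion follows from uniqueness.

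(ii) We may assume that $g\ne\id$. The vector $X-gX$ is a multiple of $a$ and is orthogonal to $h_g$. By Lemma~\ref{lem:position}(i), it is zero.

(iii) If the strain is zero and $X=X_{a,ga}$, then $X\times a=q_a=g^{-1}q_{ga}=(g^{-1}X)\times a$. So $X\in\RR h_g$ by (ii). Conversely, if $q_a=X\times a$ with $X\in\RR h_g$, then $q_{ga}=X\times ga$. Finally, $h_g\times a$ spans the line orthogonal to both $a$ and $h_g$.
\end{proof}

Part (iii) says that a loop with gain $g$ acts like a bar joined to a stationary point $h_g$. Part (i) justifies the following definition.

\begin{definition}
Let $q$ be a flex of an edge $e$. The \emph{colour} of $e$ under $q$ is the orbit $\Gamma X_{ab}$, where $ab$ is any bar represented by $e$.
\end{definition}

\begin{proposition}\label{prop:necessary}
Every $\Gamma$-independent gain graph is $(2,3,1,0)$-gain sparse.
\end{proposition}

\begin{proof}
Let $H$ be a connected subgraph with at least one edge, and let $\tilde H$ be a component of its lift. Suppose that $X$ is fixed by the stabiliser of $\tilde H$. Then setting $q_{ga}=g(X\times a)$, for $g\in\Gamma$ and joints $a$ of $\tilde H$, gives a well-defined flex of $H$. This flex determines $X$ by Lemma~\ref{lem:killing}(i). Hence $2|V(H)|-|E(H)|\ge d(H)$.
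\end{proof}

\section{Circuits are monochromatic}\label{sec:circuits}

The converse of Proposition~\ref{prop:necessary} comes from the next result.

\begin{theorem}\label{thm:colour}
Under any flex of a circuit, all edges of the circuit have the same colour.
\end{theorem}

We first deduce the theorems of the introduction.

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:general}]
By Proposition~\ref{prop:necessary}, Theorem~\ref{thm:general} follows once we show that no circuit $C$ is sparse. Fix a component $\tilde C$ of the lift of $C$, and let $q\in\Flex(C)$. If two bars $ab,ac$ of $\tilde C$ share a joint, then $X_{ac}=gX_{ab}$ for some $g\in\Gamma$ by Theorem~\ref{thm:colour}. As $q$ agrees with both vectors at $a$, they are equal by Lemma~\ref{lem:killing}(ii). Hence all bars of $\tilde C$ have the same vector $X$. This vector is fixed by the stabiliser of $\tilde C$, depends linearly on $q$, and determines $q$. So $\dim\Flex(C)\le d(C)$, and \eqref{eq:circuit} gives $|C|>2|V(C)|-d(C)$, as required.

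For Theorem~\ref{thm:main}, add the condition $|E|=2|V|$ to both sides of Theorem~\ref{thm:general}.
\end{proof}

In the rest of this section we prove Theorem~\ref{thm:colour} when \emph{$\Gamma$ has no element of order two}. This is all that Theorem~\ref{thm:main} requires.

\subsection{Deleting a vertex}\label{sec:delete}

Let $C$ be a circuit with vertex set $V$, and let $q\in\Flex(C)$. We use induction on $n=|V|$.

Suppose that $n=1$, and take two loops with gains $g,g'$. By Lemma~\ref{lem:killing}(iii), their vectors at a joint $a$ are some $X\in\RR h_g$ and $X'\in\RR h_{g'}$. The difference $X-X'$ is a multiple of $a$ lying in the span of $h_g,h_{g'}$, so it is zero by Lemma~\ref{lem:position}(i).

Now let $n\ge2$. A circuit that contains a pair of repeated edges consists of that pair, and is monochromatic. So we may assume that $C$ has no repeated edges, and also that $q\neq0$. Then $|C|\le2n$ by \eqref{eq:circuit}, so the average degree is at most four, with loops counted twice. As $C$ is connected, one of the following holds:
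\begin{itemize}
\item[(A)] some vertex $v$ is incident with at most three edges, of which at most one is a loop;
\item[(B)] $C$ is $4$-regular and has no loops.
\end{itemize}

Take $v$ as in (A), or any vertex in case (B). Let $e_1,\dots,e_k$ be the edges at $v$, and write $x$ for the joint at $p(v)$. If $e_i$ is not a loop, let $a_i$ be the joint such that $e_i$ represents the bar $xa_i$. If $e_i$ is a loop with gain $g$, put $a_i=h_g$. For a velocity field $r$ on $V-v$, write $r_i=r_{a_i}$, with the convention that $r_i=0$ when $e_i$ is a loop. By Lemma~\ref{lem:position}, any three or fewer of the $a_i$ are linearly independent.

Let $F$ be the space of flexes of $C-v$ on $V-v$. By Lemma~\ref{lem:killing}(iii), the flexes of $C$ are obtained by \emph{extending} some $r\in F$ by a velocity $\xi$ at $x$ that satisfies
\begin{equation}\label{eq:extend}
\langle\xi,x\rangle=0,\qquad \langle\xi,a_i\rangle+\langle x,r_i\rangle=0\quad(1\le i\le k).
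\end{equation}
Since $C-v$ is independent, $\dim F=2(n-1)-(|C|-k)$. That is,
\begin{equation}\label{eq:dim}
\dim F=\dim\Flex(C)+k-3 .
\end{equation}
The space $F$ and the vectors $a_i$ are defined over the field $K'$ generated by $K$ and the coordinates of $p|_{V-v}$. The coordinates of $x$ are algebraically independent over $K'$.

If $k\le2$, then $x,a_1,\dots,a_k$ are linearly independent, so every $r\in F$ extends. This contradicts \eqref{eq:dim}. Hence $k\ge3$, and extensions are unique when they exist.

For a velocity field $r$ on $V-v$, let $A_r$ be the linear map with $A_ra_i=r_i$ for $i=1,2,3$. Define the quadratic form $Q_r(y)=\langle y,A_ry\rangle$, which depends linearly on $r$. For $i,j\le3$ we have
\begin{equation}\label{eq:Q}
Q_r(a_i)=0,\qquad Q_r(a_i+a_j)=\langle r_i,a_j\rangle+\langle a_i,r_j\rangle .
\end{equation}
Moreover, $Q_r=0$ if and only if $r$ agrees with a single $X$ at $a_1,a_2,a_3$. The equations for $i=1,2,3$ in \eqref{eq:extend} say that $\xi=-A_r^*x$. Therefore
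\begin{equation}\label{eq:three}
\text{$r$ extends over $e_1,e_2,e_3$ if and only if $Q_r(x)=0$.}
\end{equation}

\subsection{A vertex with three edges}

\begin{lemma}\label{lem:three}
In case \textup{(A)}, the circuit $C$ is monochromatic.
\end{lemma}

\begin{proof}
Here $k=3$. Let $T$ be a set of three new edges on $V-v$, representing the bars $a_1a_2$, $a_1a_3$ and $a_2a_3$. If $e_i$ is a loop with gain $g$, we read $a_ia_j$ as the bar $\{a_j,ga_j\}$. The set $T$ has two properties.
\begin{itemize}
\item[(T1)] A velocity field $r$ on $V-v$ is a flex of $T$ if and only if it agrees with a single $X$ at $a_1,a_2,a_3$. In that case $\xi=X\times x$ solves \eqref{eq:extend}, and $e_1,e_2,e_3$ and all edges of $T$ have colour $\Gamma X$.
\item[(T2)] Every $r\in F$ is a flex of $T$.
\end{itemize}
Property (T1) follows from \eqref{eq:Q} and Lemma~\ref{lem:killing}(iii). For (T2), note that every $r\in F$ extends, by \eqref{eq:dim} and the uniqueness of extensions. So $Q_r(x)=0$ by \eqref{eq:three}. If $r$ is defined over $K'$, then genericity of $x$ gives $Q_r=0$. Such $r$ span $F$, which proves (T2).

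In particular, $q$ gives $e_1,e_2,e_3$ and the edges of $T$ one common colour. By (T2), each $t\in T$ lies in a circuit $D_t\subseteq(C-v)+t$. By induction, all edges of $D_t$ have that same colour.

Let $R=\bigcup_{t\in T}(D_t-t)\subseteq C-v$. Every flex of $R$ on $V-v$ is a flex of $T$, and so extends over $e_1,e_2,e_3$ by (T1). Thus adding $v$ and these three edges to $R$ raises the rank by at most two. Hence $R+e_1+e_2+e_3$ is a dependent subset of $C$, and so it is all of $C$.
\end{proof}

\subsection{A vertex with four edges}

\begin{lemma}\label{lem:four}
In case \textup{(B)}, the circuit $C$ is monochromatic.
\end{lemma}

\begin{proof}
Suppose not. As $C$ is connected, we can choose $v$ so that $e_1,\dots,e_4$ do not all have the same colour under $q$. Since $|C|=2n$, we have $\Flex(C)=\RR q$ and $\dim F=2$. Observe that
\begin{equation}\label{eq:nonrigid}
\text{no non-zero $r\in F$ agrees with a single $X$ at $a_1,a_2,a_3,a_4$.}
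\end{equation}
Indeed, such an $r$ would extend by $\xi=X\times x$ to a non-zero multiple of $q$, under which $e_1,\dots,e_4$ have the same colour.

Let $\sum_{i=1}^4\alpha_ia_i=0$ be the linear relation among the $a_i$, with all $\alpha_i\in K'\setminus\{0\}$.

\begin{claim}\label{claim:linear}
Every $r\in F$ satisfies $\sum_i\alpha_ir_i=0$, that is, $r_4=A_ra_4$.
\end{claim}

\begin{proof}
Define the linear form $L_r(y)=\langle y,\sum_i\alpha_ir_i\rangle$. It does not depend on how the $a_i$ are numbered. Given the equations for $i=1,2,3$ in \eqref{eq:extend}, the equation for $i=4$ reads $L_r(x)=0$. So $r$ extends if and only if $Q_r(x)=L_r(x)=0$.

Some non-zero element of $F$ extends. Hence, for a basis $r,s$ of $F$ defined over $K'$, the polynomial $Q_rL_s-Q_sL_r$ vanishes at $x$. As $x$ is generic,
\[
Q_rL_s=Q_sL_r
\]
identically. The same identity then holds for every basis $r,s$ of $F$. We must rule out that the map $r\mapsto L_r$ has rank one or two on $F$.

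If the rank is one, choose the basis so that $L_r=0\ne L_s$. Then $Q_r=0$ and $r_4=A_ra_4$, contrary to \eqref{eq:nonrigid}.

If the rank is two, then $L_r$ and $L_s$ vanish simultaneously on at most one of the $a_i$. Number the $a_i$ so that this does not happen for $i\le3$. As $L_r$ and $L_s$ are coprime, $Q_r=ML_r$ and $Q_s=ML_s$ for some linear form $M$. By \eqref{eq:Q}, $M$ vanishes at $a_1,a_2,a_3$, so $M=0$. By \eqref{eq:three}, every element of $F$ now extends to a flex of $C-e_4$. But $C-e_4$ is independent and has $2n-1$ edges, so its flex space has dimension one. This contradicts $\dim F=2$.
\end{proof}

The conclusion of Claim~\ref{claim:linear} is symmetric in the $a_i$. If two of these joints lie in the same $\Gamma$-orbit, we renumber so that $a_1$ and $a_2$ do.

\begin{claim}\label{claim:pair}
There are $r\in F\setminus\{0\}$, $X\in\RR^3$ and $\gamma\in\Gamma$ such that $r$ agrees with $X$ at $a_1,a_2$ and with $\gamma X$ at $a_3,a_4$.
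\end{claim}

\begin{proof}
By Claim~\ref{claim:linear}, the identities \eqref{eq:Q} hold for all $r\in F$ and all $i,j\le4$. So $r\mapsto Q_r$ maps $F$ into the $2$-dimensional space of quadratic forms that vanish at $a_1,\dots,a_4$. This map is injective by \eqref{eq:nonrigid}, and hence bijective.

By \eqref{eq:Q}, the bar $a_ia_j$ has zero strain under $r$ exactly when the conic $Q_r=0$ contains the line through $a_i$ and $a_j$. Only one conic of the pencil contains the line $a_1a_2$, namely the line pair
\[
\det(y,a_1,a_2)\det(y,a_3,a_4)=0 .
\]
It is also the only one that contains the line $a_3a_4$. Thus the strains of $a_1a_2$ and $a_3a_4$, restricted to $F$, have the same $1$-dimensional kernel $\RR r$.

Let $f,f'$ be new edges representing these two bars. Adding either of them to $C-v$ gives an independent set, while adding both gives a dependent set. So $f$ and $f'$ lie in a common circuit on $V-v$, and $r$ is a flex of this circuit. By induction, $f$ and $f'$ have the same colour under $r$.
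\end{proof}

Take $r,X,\gamma$ as in Claim~\ref{claim:pair}. By \eqref{eq:nonrigid}, $X\neq\gamma X$. Let $\delta$ span the intersection of the plane spanned by $a_1,a_2$ with the plane spanned by $a_3,a_4$. Since $A_ra_i=r_i$ for all four indices,
\[
X\times\delta=A_r\delta=(\gamma X)\times\delta .
\]
Hence $\delta$ is a multiple of $X-\gamma X$.

Suppose that $a_1,\dots,a_4$ lie in four different orbits. We have $X-\gamma X\perp h_\gamma$, so $\delta\perp h_\gamma$. This is a non-trivial polynomial relation over $K$ among $a_1,\dots,a_4$, because two lines can meet at any point of the projective plane. It is therefore excluded by genericity.

Otherwise $a_2=ga_1$ for some $g\neq\id$, and $X\in\RR h_g$ by Lemma~\ref{lem:killing}(iii). Then $h_g-\gamma h_g$ is a non-zero vector of $K^3$. It is a multiple of $\delta$, and so lies in the span of $a_1,a_2$. Since $g$ does not have order two, this contradicts Lemma~\ref{lem:position}(iii).
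\end{proof}

Lemmas~\ref{lem:three} and~\ref{lem:four} complete the induction, and with it the proof of Theorem~\ref{thm:main}.

\section{Rigidity on hyperbolic orbifolds}\label{sec:orbifolds}

We now allow $\Gamma$ to have elements of order two. Their absence was used only in the two applications of Lemma~\ref{lem:position}(iii): to show that $a_1,a_2,a_3$ are independent when $v$ carries a loop, and in the last sentence of the proof of Lemma~\ref{lem:four}.

\begin{proof}[Proof of Theorem~\ref{thm:colour} for an arbitrary Fuchsian group]
Suppose first that we are in case (A), that $e_1$ is a loop with gain $g$, and that $a_1=h_g$, $a_2$ and $a_3$ are linearly dependent. By Lemma~\ref{lem:position}(iii), $a_3=\sigma a_2$ for some $\sigma$ of order two that fixes $h_g$. Hence $a_2+a_3\in\RR a_1$. Extensions are still unique, because $x,a_1,a_2$ are independent.

Let $T$ consist of a single loop representing $\{a_2,ga_2\}$. Then (T1) holds by Lemma~\ref{lem:killing}(iii), as $\sigma$ fixes $\RR h_g$ pointwise. By \eqref{eq:dim}, every $r\in F$ extends, and \eqref{eq:extend} then gives $\langle x,r_2+r_3\rangle=0$. As $x$ is generic, $r_2+\sigma r_2=0$ for all $r\in F$. Pairing with $h_g$ gives $\langle r_2,h_g\rangle=0$, which is (T2). The remainder of the proof of Lemma~\ref{lem:three} uses only (T1) and (T2).

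Next consider the last step in the proof of Lemma~\ref{lem:four}, and suppose that $g$ has order two. Lemma~\ref{lem:position}(iii) gives $h_g-\gamma h_g\in\RR h_g$, so $\gamma$ preserves the line $\RR h_g$. By (H1), this line meets $\HH$ in a single point, which $\gamma$ must fix. Hence $\gamma h_g=h_g$, contradicting $X\ne\gamma X$.
\end{proof}

This completes the proof of Theorem~\ref{thm:general}. Applying it to sets of $2|V|$ edges gives the following.

\begin{corollary}
Let $\Gamma$ be a non-cyclic Fuchsian group. A $\Gamma$-gain graph is $\Gamma$-symmetrically rigid in $\HH$ if and only if it has a spanning $(2,3,1,0)$-gain tight subgraph.
\end{corollary}

For surface groups, this characterises generic infinitesimal rigidity on the surface $\HH/\Gamma$; see \cite[Section 8]{DLMNSV} for the passage to continuous motions. For co-compact groups with torsion, it gives the extension to orbifolds that is raised in \cite[Remark 8.3]{DLMNSV}.

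\end{document}
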